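# Translation of rough paths via affine solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned, Chevyrev, Friz and Preiß showed that translating the rough path which drives a differential equation amounts to an explicit change of the vector fields, and that translation is the rough path form of renormalization. We give a short, self-contained proof. In tree coordinates, left multiplication in the Butcher group, the translation map and the Euler expansion are all affine, and an affine solution of a formal differential equation is determined by its initial value. Three uses of this uniqueness statement replace the freeness theorem for pre-Lie algebras, the Milnor–Moore theorem and the cointeraction identity.

## 1 Introduction

### 1.1 Rough paths and renormalization

Consider the rough differential equation (RDE)
$$dY_t=\sum_{i=0}^d f_i(Y_t)\,d\mathbf X^i_t,\qquad Y_t\in\mathbb R^e .$$
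Its solution depends on the iterated integrals stored in $\mathbf X$. These are indexed by words for geometric rough paths [Lyo98], and by rooted trees for branched rough paths [Gub10].

Given linear combinations of trees $v=(v_0,\dots,v_d)$, Bruned, Chevyrev, Friz and Preiß [BCFP19] construct a translation map $M_v$ which sends the one-node tree $\bullet_i$ to $\bullet_i+v_i$. Their main result (Theorems 30 and 38 there) is that $M_v\mathbf X$ is again a rough path, and that
$$dY=f(Y)\,d(M_v\mathbf X)\quad\Longleftrightarrow\quad dY=f^v(Y)\,d\mathbf X,\qquad f^v_i=f_i+f_{v_i}.$$
Here $f_{v_i}$ is the combination of elementary differentials prescribed by $v_i$. The Itô–Stratonovich correction is the basic example. They also identify $M_v$ with the renormalization of models of [BHZ19] (Theorem 50 there). We reprove these results as Theorems 8, 10 and 11.

**The idea.** One proves $e^{s+t}=e^se^t$ by noting that both sides solve the same initial value problem. We argue in the same way. A point $x$ of the Butcher group has one coordinate $x^\tau$ for each tree, and the group carries left-invariant vector fields $V_a$. Let $D_i$ be differentiation along $V_{\bullet_i}$. The system $D_iP=f_i(P)$, $P(0)=y$, has exactly one formal solution which is *affine* in $x$, namely the Euler expansion $E^f_y$. We define the translation $L$ as the affine solution for the vector fields $V_{\bullet_i+v_i}$, started at $0$. Compositions of affine maps are affine, so uniqueness gives the following.

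| Identity | Both sides solve | Value at $x=0$ |
|---|---|---|
| $L(z\star x)=L(z)\star L(x)$ | $D_iP=V_{\bullet_i+v_i}(P)$ | $L(z)$ |
| $E^f_y(z\star x)=E^f_{E^f_y(z)}(x)$ | $D_iP=f_i(P)$ | $E^f_y(z)$ |
| $E^f_y(L(x))=E^{f^v}_y(x)$ | $D_iP=f^v_i(P)$ | $y$ |

The first line gives Chen's relation for $M_v\mathbf X$. The second is used to prove the third, which is the conversion formula.

**Earlier work.** The proof in [BCFP19] builds $M_v$ from the Chapoton–Livernet theorem [CL01] and the Milnor–Moore theorem. It then finds the dual map through a cointeraction lemma, and needs this dual map for the estimates. Later treatments use smooth rough paths [BFPP22], cointeracting Hopf algebras [Rah21], or preparation maps [BB21]. The last of these covers singular SPDEs, and rests on a morphism property of elementary differentials which is proved by induction over grafting products.

The three identities themselves are known, and several ingredients below are borrowed.

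- The second identity is the composition law for B-series [But72, HW74]; see [BMMS25] for a recent proof. The third is the substitution law [CHV10], and the first expresses the compatibility of the two laws [CHV10, CEM11]. The link between substitution and translation is discussed in [BCE18].
- Computing the coproduct of a series from a recursive equation that it satisfies is familiar from Dyson–Schwinger equations [CK98, BK05].
- Written in coordinates, our equation for $L$ is the root recursion behind the preparation maps of [Bru18].
- The role of affine maps for B-series is the subject of [MMMV16].

What we believe to be new is the description of the translation as an affine solution, and the resulting derivation of all three identities from one lemma. The argument contains no induction over grafting products and no comparison of symmetry factors.

One norm estimate in [BCFP19, Theorem 30] does not hold as printed. We prove a corrected form and give a counterexample in Remark 9.

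### 1.2 Geometric and branched rough paths

Letters and nodes carry labels in $\{0,\dots,d\}$. For a word or a forest $F$, let $|F|$ be the number of letters or nodes, and $|F|_0$ the number of those labelled $0$. The coefficient of $F$ in a formal series $u$ is written $\langle u,F\rangle$, and spaces of series carry the product topology. A series is a *character* if $\langle u,\cdot\rangle$ is unital and multiplicative for the shuffle product of words, respectively the disjoint union of forests. We write $\star$ for concatenation in the case of words, and for the product (2) below in the case of forests.

**Definition 1.** Let $\alpha\in(0,1]$. An *$\alpha$-Hölder weakly geometric* (resp. *branched*) *rough path* is a family $(\mathbf X_{s,t})_{s,t\in[0,T]}$ of characters on words (resp. forests) such that $\mathbf X_{s,t}=\mathbf X_{s,r}\star\mathbf X_{r,t}$ and $|\langle\mathbf X_{s,t},F\rangle|\lesssim|t-s|^{\alpha|F|}$ for every $F$.

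### 1.3 Organization of the paper

Section 2 treats words, where the algebra is immediate. Section 3 treats trees and contains the main argument. Section 4 deduces the theorems on rough paths and RDEs, and Section 5 makes the connection with regularity structures.

## 2 Translation of geometric rough paths

*We record the facts about words whose analogues for trees are proved in Section 3.*

Let $v_0,\dots,v_d$ be Lie polynomials in the letters $e_0,\dots,e_d$. Let $T_v$ be the continuous algebra morphism with $T_ve_i=e_i+v_i$. For smooth vector fields $f_0,\dots,f_d$ and a word $w=e_{i_1}\cdots e_{i_k}$, put
$$f_w=(f_{i_1}\cdot\nabla)\cdots(f_{i_k}\cdot\nabla)\,\mathrm{id}.$$
Extend this linearly in $w$, and set $f^v_i=f_i+f_{v_i}$.

**Proposition 2.** *The map $T_v$ preserves characters, and for every nonempty word $w$,*
$$f^v_w=f_{T_vw}.\tag{1}$$

*Proof.* The characters are exactly the exponentials of Lie series [Reu93, Chapter 3]. The map $T_v$ preserves Lie series and commutes with the exponential, so it preserves characters.

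The algebra morphism $e_i\mapsto f_i\cdot\nabla$ into differential operators sends a Lie polynomial $a$ to $f_a\cdot\nabla$. Its composition with $T_v$ is therefore the morphism $e_i\mapsto f^v_i\cdot\nabla$. Applying these operators to $\mathrm{id}$ gives (1). ∎

## 3 Translation of branched rough paths

*We prove the uniqueness lemma and apply it three times.*

### 3.1 Preliminaries for forest series

Trees are rooted, unordered and nonempty, and they form a set $\mathcal T$. The empty forest is $1$. Joining the trees of a forest $F$ to a new root labelled $i$ gives the tree $[F]_i$, so that $\bullet_i=[1]_i$.

A *trunk* of $F$ is a set $S$ of nodes, possibly empty, which contains all ancestors of its elements. On the space $\mathcal H^*$ of forest series, the Grossman–Larson product is
$$\langle u\star w,F\rangle=\sum_{S\text{ trunk of }F}\langle u,F\setminus S\rangle\langle w,S\rangle.\tag{2}$$
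It is associative, since both bracketings of a triple product are sums over nested pairs of trunks.

Let $\mathcal B^*\subset\mathcal H^*$ be the series of trees and $\mathcal B$ the finite ones. Let $\mathcal B^N$ be the span of trees with at most $N$ nodes. With $\pi:\mathcal H^*\to\mathcal B^*$ the projection, the pre-Lie product on $\mathcal B^*$ is $a\curvearrowright b=\pi(a\star b)$.

A character is determined by its values on trees, which are arbitrary. We therefore regard it as a point $x=(x^\tau)\in\mathbb R^{\mathcal T}$. We treat $x^\tau$ as an indeterminate of degree $|\tau|$, and write $x^F=x^{\tau_1}\cdots x^{\tau_k}$ for $F=\tau_1\cdots\tau_k$. A forest series acts linearly on polynomials by $\langle u,x^F\rangle=\langle u,F\rangle$. In these coordinates
$$(z\star x)^F=\sum_S z^{F\setminus S}x^S.$$
This formula is multiplicative in $F$, since a trunk of a forest is a choice of trunk in each of its trees.

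For $a\in\mathcal B^*$ define a polynomial vector field and the associated derivation by
$$V_a(x)^\tau=\sum_{S\text{ trunk of }\tau}\langle a,S\rangle\,x^{\tau\setminus S},\qquad D_a=\sum_\tau V_a(x)^\tau\frac{\partial}{\partial x^\tau},\qquad D_i=D_{\bullet_i}.$$
Derivatives are always taken in $x$. For $a\in\mathcal B^N$, the operator $D_a$ lowers degrees by at most $N$, so it also acts on formal power series. We need three facts:
$$D_ix^{[F]_j}=\delta_{ij}\,x^F,\tag{3}$$
$$z\star x=z+\sum_{\sigma\in\mathcal T}x^\sigma\,V_\sigma(z),\tag{4}$$
$$D_a(z\star x)=V_a(z\star x).\tag{5}$$
For (3), the only one-node trunk of a tree is its root. For (4), a nonempty trunk of a tree is a tree. Identity (5) is associativity: by (4), the $\tau$-components of both sides equal
$$\sum_{S'\subset S}z^{\tau\setminus S}\,x^{S\setminus S'}\langle a,S'\rangle,$$
where the sum runs over nested pairs of trunks of $\tau$.

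### 3.2 Affine solutions

Let $I$ be a set and let $g_0,\dots,g_d$ be polynomial vector fields on $\mathbb R^I$. This means that each component is a polynomial in finitely many coordinates. Their *elementary differentials* are defined by $g_{\bullet_i}=g_i$ and
$$g_{[F]_i}=\frac1{\mu(F)}\,\nabla^kg_i\,(g_{\tau_1},\dots,g_{\tau_k}),\qquad F=\tau_1\cdots\tau_k,\tag{6}$$
where $\mu(F)$ is the product of the factorials of the multiplicities of the trees in $F$. We extend $\tau\mapsto g_\tau$ linearly to $\mathcal B$. The same definition applies to sufficiently differentiable vector fields on $\mathbb R^e$.

A formal power series is *affine* if it has the form $P(x)=P(0)+\sum_{\tau\in\mathcal T}P_\tau x^\tau$.

**Lemma 3.** *Let $R$ be a commutative unital real algebra and let $y\in R^I$. There is exactly one affine series $P$ with coefficients in $R^I$ such that*
$$P(0)=y,\qquad D_iP=g_i(P)\quad(i=0,\dots,d).$$
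*It is the Euler expansion $E^g_y(x)=y+\sum_\tau g_\tau(y)x^\tau$.*

*Proof.* Let $F=\tau_1\cdots\tau_k$. By (3), the coefficient of $x^F$ in $D_iP$ is $P_{[F]_i}$. By Taylor's formula, its coefficient in $g_i(P)$ is $\mu(F)^{-1}\nabla^kg_i(y)(P_{\tau_1},\dots,P_{\tau_k})$. Every tree is $[F]_i$ for exactly one pair $(F,i)$, so the system is precisely the recursion (6). ∎

We combine the lemma with the chain rule. If $P$ is affine and $W=(W^\tau)$ satisfies $D_iW=V_a(W)$, then
$$D_i(P\circ W)=\sum_\tau P_\tau\,V_a(W)^\tau=(D_aP)\circ W.\tag{7}$$
If $W$ is affine, so is $P\circ W$. Whenever we use (7), either the components of $P$ are polynomials, or $a\in\mathcal B$ and the lowest degree in $W^\tau$ tends to infinity with $|\tau|$. All sums are thus finite in each degree.

### 3.3 Construction of the translation map

Fix $v_0,\dots,v_d\in\mathcal B^*$ and put $a_i=\bullet_i+v_i$.

**Definition 4.** Let $L$ be the affine solution, with coefficients in $\mathbb R^{\mathcal T}$, of
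$$L(0)=0,\qquad D_iL=V_{a_i}(L).$$
The *translation map* $M_v:\mathcal H^*\to\mathcal H^*$ is given by $\langle M_vu,F\rangle=\langle u,L(x)^F\rangle$.

We make this explicit, which also shows that each $L(x)^F$ is a polynomial. Let $[\,\cdot\,]_i$ be the linear map $x^F\mapsto x^{[F]_i}$. By (3), the equation for $L$ reads
$$L(x)^\tau=\sum_i\ \sum_{S\text{ trunk of }\tau}\langle a_i,S\rangle\,\big[L(x)^{\tau\setminus S}\big]_i .$$
So one picks a connected set $S$ containing the root, contracts it to a node labelled $i$, and continues in $\tau\setminus S$. By induction on $|F|$,
$$L(x)^F=\sum_p\ \prod_{B\in p}\langle a_{i(B)},B\rangle\ x^{F/p}.\tag{8}$$
The sum is over partitions $p$ of the nodes of $F$ into connected blocks, with a label $i(B)$ chosen for each block. The forest $F/p$ is obtained by contracting each block $B$ to a node labelled $i(B)$.

It follows that $M_v$ is continuous, that $M_v1=1$ and $M_v\bullet_i=a_i$, and that $M_v$ sends the character $x$ to the character $L(x)$. Since $F/p$ has as many trees as $F$, the map $M_v$ commutes with $\pi$.

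**Theorem 5.** *For all $u,w\in\mathcal H^*$, we have $M_v(u\star w)=M_vu\star M_vw$.*

*Proof.* By (4), both $L(z\star x)$ and $L(z)\star L(x)$ are affine in $x$ over $R=\mathbb R[z]$. Both equal $L(z)$ at $x=0$.

Both also solve $D_iP=V_{a_i}(P)$. For the first, apply (7) with $W=z\star x$, using (5) and the equation for $L$. For the second, apply (7) with $W=L$ to the affine map $x\mapsto L(z)\star x$, and use (5). By Lemma 3 they are equal, so
$$L(z\star x)^F=\sum_SL(z)^{F\setminus S}L(x)^S .$$
Now apply the linear map $z^Gx^H\mapsto\langle u,G\rangle\langle w,H\rangle$, which sends $(z\star x)^G$ to $\langle u\star w,G\rangle$. ∎

### 3.4 Action on vector fields

**Theorem 6.** *Let $v_0,\dots,v_d\in\mathcal B^N$ and let $f_0,\dots,f_d$ be polynomial vector fields on $\mathbb R^e$. Set $f^v_i=f_{a_i}=f_i+f_{v_i}$. Then for every tree $\sigma$,*
$$f^v_\sigma=f_{M_v\sigma}.\tag{9}$$

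*Proof.* Fix $y\in\mathbb R^e$ and write $E=E^f_y$.

The series $E(z\star x)$ is affine in $x$ over $R=\mathbb R[[z]]$ and starts at $E(z)$. By (5) and (7), it solves $D_iP=f_i(P)$. By Lemma 3, its coefficient of $x^\sigma$ is $f_\sigma(E(z))$. By (4), the same coefficient is $(D_\sigma E)(z)$. Hence
$$D_aE=f_a(E)\qquad\text{for all }a\in\mathcal B.\tag{10}$$

By (8), all terms of $L(x)^\tau$ have degree at least $|\tau|/N$, so $E\circ L$ is well defined. It is affine and starts at $y$. By (7) and (10),
$$D_i(E\circ L)=(D_{a_i}E)\circ L=f^v_i(E\circ L).$$
Lemma 3 gives $E\circ L=E^{f^v}_y$. Comparing coefficients of $x^\sigma$ yields $\sum_\tau\langle M_v\sigma,\tau\rangle f_\tau(y)=f^v_\sigma(y)$. ∎

In [BCFP19], the maps $M_v$ and $a\mapsto f_a$ are specified by universal properties. The next statement shows that they coincide with ours. It is used for nothing else.

**Proposition 7.** *The map $M_v$ is the only continuous algebra morphism of $\mathcal H^*$ which sends $\bullet_i$ to $a_i$ and restricts to a pre-Lie morphism of $\mathcal B^*$. For smooth $f$, the map $a\mapsto f_a$ is the only linear map on $\mathcal B$ with $f_{\bullet_i}=f_i$ and $f_{a\curvearrowright b}=(f_a\cdot\nabla)f_b$.*

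*Proof.* The map $M_v$ respects $\star$ and $\pi$, hence also $\curvearrowright$.

The identity for $f$ at a point $y$ involves finitely many derivatives at $y$, so we may take $f$ polynomial. By (10), $D_aD_bE=((f_a\cdot\nabla)f_b)(E)$. Evaluate this at $x=0$. There $D_ax^F=\langle a,F\rangle$, hence $D_aD_bx^\tau=\langle a\star b,\tau\rangle$, and the left side becomes $f_{a\curvearrowright b}(y)$.

For uniqueness, note that $\tau_1\star\dots\star\tau_k$ is a positive multiple of the forest $\tau_1\cdots\tau_k$, plus forests of the same size with fewer trees. Such products therefore span the forests of each size. Moreover, (2) gives $\tau\curvearrowright[F]_i=[\tau\star F]_i$, with $[\,\cdot\,]_i$ extended linearly. So
$$[\tau_1\star\dots\star\tau_k]_i=\tau_1\curvearrowright(\cdots\curvearrowright(\tau_k\curvearrowright\bullet_i)).$$
Thus the $\bullet_i$ generate all trees under $\curvearrowright$, and the trees generate all forests under $\star$. ∎

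## 4 Rough differential equations

*The geometric and branched cases are treated together. We write $M$ for $T_v$ or $M_v$, use $F,G$ for words or forests, and use $\sigma,\tau$ for nonempty words or trees.*

### 4.1 Regularity of translated rough paths

Let $\mathbf X$ be an $\alpha$-Hölder rough path and let $n=\lfloor1/\alpha\rfloor$. Let the $v_i$ be Lie polynomials (resp. elements of $\mathcal B$) of degree at most $N$, where $N\ge1$. For a weight $\omega$, write
$$\|\mathbf X\|_{\omega,k}=\max_{1\le|F|\le k}\ \sup_{s\ne t}\frac{|\langle\mathbf X_{s,t},F\rangle|}{|t-s|^{\omega(F)}},$$
and write $\|\mathbf X\|_{\beta,k}$ when $\omega(F)=\beta|F|$. There are two cases.

- **Case (i).** The $v_i$ are arbitrary. Put $\omega(F)=\alpha|F|$ and $\beta=\alpha/N$.
- **Case (ii).** We have $v_1=\dots=v_d=0$. Put $\omega(F)=\alpha|F|+(1-\alpha)|F|_0$ and $\beta=\alpha\wedge(1/N)$, and assume $\|\mathbf X\|_{\omega,n}<\infty$.

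In both cases set $m=\lfloor1/\beta\rfloor\ge n$.

**Theorem 8.** *In both cases $M\mathbf X$ is a $\beta$-Hölder rough path, and*
$$\|M\mathbf X\|_{\beta,m}\le C_v\|\mathbf X\|_{\omega,m}\le C'_v\big(\|\mathbf X\|_{\omega,n}+\|\mathbf X\|_{\omega,n}^m\big).\tag{11}$$
*The constants grow polynomially in $v$ and otherwise depend only on $\alpha,N,d,T$. The same bounds hold on every subinterval.*

*In the branched setting of case (ii), let $M'$ be any algebra morphism of $\mathcal H^*$ which fixes every forest without label $0$ and sends $\bullet_0$ to $\bullet_0+v_0$. Then $M'\mathbf X=M_v\mathbf X$.*

**Remark 9.** In [BCFP19, Theorem 30], the bound is printed as $C_v\|\mathbf X\|_{\omega,n}$. This is (11) when $m=n$, but it fails in general. Take $\alpha=1$, $N=2$, $v=0$ and the canonical lift of $X^0_t=\lambda t$ on $[0,1]$. Then $\|\mathbf X\|_{\omega,1}=|\lambda|$, whereas $\|M\mathbf X\|_{1/2,2}\ge\lambda^2/2$.

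*Proof of Theorem 8.* Since $M$ is an algebra morphism which preserves characters, $M\mathbf X$ consists of characters and satisfies Chen's relation.

*Bounds on $\mathbf X$.* Let $K=\|\mathbf X\|_{\omega,n}$. We claim that for every nonempty $F$,
$$|\langle\mathbf X_{s,t},F\rangle|\le C_F\,(K+K^{|F|})\,|t-s|^{\omega(F)}.\tag{12}$$
This is clear for $|F|\le n$. For $|F|>n$ put $h_{s,t}=\langle\mathbf X_{s,t},F\rangle$, and let $r$ be the midpoint of $s$ and $t$. Chen's relation and induction on $|F|$ bound $|h_{s,t}-h_{s,r}-h_{r,t}|$ by a multiple of $(K+K^{|F|})|t-s|^{\omega(F)}$.

Now bisect repeatedly. The errors form a convergent geometric series, because $\omega(F)\ge\alpha|F|>1$. The sum of $h$ over the $2^j$ intervals of generation $j$ is $O(2^{j(1-\alpha|F|)})$, which tends to zero. This proves (12), and with it the second inequality in (11).

*Bounds on $M\mathbf X$.* Suppose $\langle MG,F\rangle\ne0$. By (8), or by the definition of $T_v$, $F$ splits into blocks, one for each node or letter of $G$. Every block has size at most $N$. In case (ii), a block belonging to a nonzero label has size $1$. In both cases, therefore,
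$$\langle MG,F\rangle\ne0\quad\Longrightarrow\quad|G|\le|F|\ \text{ and }\ \beta|F|\le\omega(G).\tag{13}$$
We have $\langle M\mathbf X_{s,t},F\rangle=\sum_G\langle MG,F\rangle\langle\mathbf X_{s,t},G\rangle$, with coefficients polynomial in $v$. So (12) and (13) give the $\beta$-Hölder bound for every $F$, and the first inequality in (11).

*The last assertion.* Let $\mathcal K$ be the finite set of nonempty forests with $\omega(F)\le1$. It consists of $\bullet_0$ and of forests without label $0$, so $M'=M_v$ on $\mathcal K$ by (8). Let $\mathcal A$ be the set of series whose homogeneous components all lie in the unital $\star$-algebra generated by $\mathcal K$.

First, $\mathbf X_{s,t}\in\mathcal A$. Suppose this is known in degrees below $k$, and consider the component of degree $k$ modulo $\mathcal A$. It is additive in $(s,t)$ by Chen's relation, and it is uniformly $o(|t-s|)$ by (12). Hence it vanishes.

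Second, $M'=M_v$ on $\mathcal A$. Any $u\in\mathcal A$ can be written as $c1+\sum_{F\in\mathcal K}u_F\star F$ with $c\in\mathbb R$ and $u_F\in\mathcal A$. Then
$$(M'-M_v)u=\sum_{F\in\mathcal K}\big((M'-M_v)u_F\big)\star M_vF .$$
No $M_vF$ has a constant term. By induction on $k$, the elements of $(M'-M_v)\mathcal A$ have no terms of degree below $k$, for any $k$. ∎

### 4.2 The translated equation

We use Davie's formulation of RDEs [Dav08]. A continuous path $Y$ on a compact interval *solves* $dY=g(Y)\,d\mathbf Z$, for a $\gamma$-Hölder rough path $\mathbf Z$, if
$$Y_t-Y_s=\sum_{|\tau|\le1/\gamma}g_\tau(Y_s)\langle\mathbf Z_{s,t},\tau\rangle+o(|t-s|)$$
uniformly in $s<t$. For sufficiently regular vector fields this characterizes the usual solution; see [FV10, Chapter 10] and [HK15, Proposition 3.8]. The proof in [BCFP19] uses the same characterization.

When $\mathbf Z=\mathbf X$, the terms with $\omega(\tau)>1$ are $o(|t-s|)$ by (12). We omit them, so their coefficients need not be defined.

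**Theorem 10.** *In either case of Theorem 8, let $f_0,\dots,f_d$ be vector fields on $\mathbb R^e$ of class $C^{m-1}$. A continuous path $Y$ solves*
$$dY=f(Y)\,d(M\mathbf X)$$
*if and only if it solves*
$$dY=f^v(Y)\,d\mathbf X .$$
*In case (ii), the latter equation is $dY=f(Y)\,d\mathbf X+f_{v_0}(Y)\,dX^0$. In particular, the two equations have the same solution flows.*

*Proof.* Let $\omega(\sigma)\le1$. By (13), only terms with $|\tau|\le m$ occur in $M\sigma$. We claim that
$$f^v_\sigma(y)=\sum_{|\tau|\le m}\langle M\sigma,\tau\rangle f_\tau(y).\tag{14}$$
The right side involves derivatives of $f$ at $y$ of order at most $m-1$, and so does the left side. Indeed, in case (i) the order is at most $(n-1)+(N-1)\le nN-1\le m-1$. In case (ii), $m=\max(n,N)$, and either $\sigma$ is the single node or letter $0$, or $\sigma$ has no label $0$ and $f^v_\sigma=f_\sigma$. We may therefore replace $f$ by its Taylor polynomial at $y$, and (14) follows from (1) or (9).

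Now expand $M\mathbf X$ using (13), and then apply (12) and (14):
$$\begin{aligned}\sum_{|\tau|\le m}f_\tau(y)\langle M\mathbf X_{s,t},\tau\rangle&=\sum_{|\sigma|\le m}\langle\mathbf X_{s,t},\sigma\rangle\sum_{|\tau|\le m}\langle M\sigma,\tau\rangle f_\tau(y)\\&=\sum_{\omega(\sigma)\le1}f^v_\sigma(y)\langle\mathbf X_{s,t},\sigma\rangle+o(|t-s|).\end{aligned}$$
The error is uniform for $y$ in compact sets. Taking $y=Y_s$ shows that the two conditions on $Y$ are equivalent.

In case (ii), the last sum is the corresponding sum for $f$ plus $f_{v_0}(y)(X^0_t-X^0_s)$. This is the stated form of the equation. ∎

## 5 Link with renormalization of models

*We recall the objects of [BCFP19, Section 6] and read off their relation to $M_v$ from (8). Throughout, $\alpha\in(0,1)$.*

**Symbols.** The symbols of the regularity structure correspond bijectively to trees through
$$\phi([\tau_1\cdots\tau_k]_i)=\mathcal I(\phi\tau_1)\cdots\mathcal I(\phi\tau_k)\,\Xi_i,\qquad\Xi_0=1.$$
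As a graph, $\phi\tau$ has a kernel edge of degree $1$ for each edge of $\tau$. It also has a pendant noise edge of degree $\alpha-1$ at each node with nonzero label. Degrees add over edges.

**Negative renormalization.** Let $\mathcal T_-$ be the free commutative algebra generated by the symbols of negative degree. Set
$$\Delta^-\phi\tau=\sum_AA\otimes(\phi\tau)/A .$$
The sum runs over subgraphs $A$, possibly empty, all of whose components have negative degree, and the quotient contracts each component. The coproduct of $\mathcal T_-$ is given by the same formula, keeping only the terms whose right factor has negative degree or equals $1$. It makes the characters of $\mathcal T_-$ a group $(\mathcal G_-,\circ)$. A character $\ell$ acts on symbols by $\mathrm M_\ell=(\ell\otimes\mathrm{id})\Delta^-$.

On the side of trees, let $\mathcal B_-$ be spanned by the trees $B$ without label $0$ such that $\alpha|B|<1$. Set
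$$\delta^-\tau=\sum B_1\cdots B_k\otimes\tau/(B_1,\dots,B_k).$$
This sum runs over sets of disjoint subtrees $B_j\in\mathcal B_-$ of $\tau$, each of which is contracted to a node labelled $0$.

**Models.** Let $\mathscr R$ be the set of $\alpha$-Hölder branched rough paths which satisfy the bound of case (ii) and
$$\langle\mathbf X_{s,t},[F]_0\rangle=\int_s^t\langle\mathbf X_{s,r},F\rangle\,dr\qquad\text{for all forests }F.$$
The model attached to $\mathbf X\in\mathscr R$ is the pair $(\Pi,\gamma)$ given by
$$\Pi_s\phi\tau=\partial_t\langle\mathbf X_{s,t},\tau\rangle,\qquad\gamma_{ts}(\mathcal J\phi\tau)=\langle\mathbf X_{s,t},\tau\rangle .$$
The derivative is distributional, and $\gamma_{ts}$ is a character of the free commutative algebra on the symbols $\mathcal J\phi\tau$. The renormalized model is $(\Pi\mathrm M_\ell,\gamma\mathrm M_\ell)$, where $\mathrm M_\ell$ acts multiplicatively on this algebra by $\mathrm M_\ell\mathcal J=\mathcal J\mathrm M_\ell$.

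**Theorem 11.**

1. *We have $\Delta^-\phi=(\phi\otimes\phi)\delta^-$, where $\phi$ acts multiplicatively on the left factor.*
2. *Let $v=v_0\in\mathcal B_-$, and let $\ell_v\in\mathcal G_-$ be given by $\ell_v(\phi B)=\langle v,B\rangle$. If $\mathbf X\in\mathscr R$ has model $(\Pi,\gamma)$, then $M_v\mathbf X\in\mathscr R$ and its model is $(\Pi\mathrm M_{\ell_v},\gamma\mathrm M_{\ell_v})$.*
3. *The map $v\mapsto\ell_v$ is a group isomorphism from $(\mathcal B_-,+)$ to $(\mathcal G_-,\circ)$.*

*Proof.* (1) A connected subgraph of $\phi\tau$ with $k$ kernel edges has $q\le k+1$ noise edges, and its degree is $k-q+q\alpha$. This is negative exactly when $q=k+1$ and $q\alpha<1$. That is, the subgraph is $\phi B$ for a subtree $B\in\mathcal B_-$. Contracting it leaves a node without a noise edge, which corresponds to the label $0$. The two sums therefore agree term by term.

(2) In (8), insert $a_0=\bullet_0+v$ and $a_i=\bullet_i$ for $i\ne0$. Each block is then either a single node which keeps its label, or a subtree $B\in\mathcal B_-$ which receives the weight $\langle v,B\rangle$ and the label $0$. So on trees the dual map is $M_v^*=(v\otimes\mathrm{id})\delta^-$, with $v$ extended multiplicatively. By part 1,
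$$\mathrm M_{\ell_v}\phi=\phi M_v^* .$$
Substituting $\langle M_v\mathbf X_{s,t},\tau\rangle=\langle\mathbf X_{s,t},M_v^*\tau\rangle$ into the definitions of $\Pi$ and $\gamma$ gives the renormalized model.

It remains to check that $M_v\mathbf X\in\mathscr R$. Contracting $B\in\mathcal B_-$ to $\bullet_0$ increases $\omega$, so the bounds are preserved by (12). A root labelled $0$ lies in no such $B$, so $M_v^*[F]_0=[M_v^*F]_0$, and the integral identity is preserved too.

(3) The map $v\mapsto\ell_v$ is a bijection, because the symbols $\phi B$ with $B$ a tree in $\mathcal B_-$ are the free generators of $\mathcal T_-$. Any nonempty contraction of such a $B$ produces a label $0$, so the quotient does not have negative degree. It equals $1=\phi\bullet_0$ only if all of $B$ is contracted. Hence the generators are primitive, as already observed in [BCFP19], and $\ell_v\circ\ell_{v'}=\ell_{v+v'}$. ∎
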